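# Vorticity and area contraction set the dissipation of non-equilibrium steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven systems settle into non-equilibrium stationary states whose entropy production can be written as a housekeeping part minus an excess part. Both parts depend on the choice of a reference potential, and both can diverge at weak noise while their difference stays finite. Here we express the dissipation of overdamped Langevin dynamics through two quantities that involve no such choice: the vorticity of the drift and the rate at which it contracts areas. We prove that, arbitrarily far from equilibrium, the entropy production is the time integral of a vorticity autocorrelation. This holds for every confined planar system, and in any dimension when areas contract on average. When they contract uniformly, we obtain an exact balance and an optimal upper bound that does not involve the stationary distribution, the temperature or the dimension. This bound and the housekeeping bound are special cases of a single inequality. The result covers multistable systems, determines the weak-noise dissipation at static bifurcations, and extends to multiplicative noise.

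## I. Introduction

Molecular motors, driven colloids and networks with non-reciprocal couplings all reach non-equilibrium stationary states (NESSs), where currents circulate and entropy is produced at a constant rate [1]. The forces acting on such a system are often known, whereas its stationary distribution rarely is. How much of the dissipation can be predicted from the forces alone?

Much progress has come from splitting the entropy production into housekeeping and excess contributions [2–4]. Sireci, Peliti and Busiello [5] write the drift as $F=-\nabla U+f$ and obtain, in a NESS at temperature $T$,

$$
\dot S_{\rm tot}=\dot S_{\rm hk}-\dot S_{\rm ex}\le \dot S_{\rm hk}=\frac{\langle |f|^2\rangle}{T}. \tag{1}
$$

The inequality had been found by Dechant [6], who sharpened $\langle|f|^2\rangle$ to the variance of $f$. He also showed that the bound becomes exact when minimized over $U$, which plays the role of a gauge. This minimization needs the stationary statistics. Without them one is left with $\sup|f|^2/T$. In every gauge, $\sup|f|$ is at least the work per unit length done by $F$ along any closed loop, so this estimate always diverges at weak noise.

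A gauge-free measure of the driving is the vorticity $w$, the curl of $F$, which Ref. [5] connects to the breaking of parity in trajectory space. The dissipation is known to equal the pairing of $w$ with a potential of the stationary current [7], but that potential is as unknown as the NESS itself. Closed expressions exist for linear drifts [8]. Contraction of distances has recently been used to bound the excess dissipation during relaxation [9], which leaves the stationary part undetermined.

In this work we show that the stationary part is governed by the contraction of *areas*. If the drift shrinks every area element at $x$ at a rate of at least $\kappa(x)$, with $\inf\kappa>0$, then

$$
\dot S_{\rm tot}\le\sup_x\frac{|w(x)|^2}{\kappa(x)}. \tag{2}
$$

The hypothesis is that of the Bendixson criterion and its higher-dimensional versions [10]. It excludes deterministic limit cycles but allows several stable states.

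Our tools have a long history. The evolution of differential forms by a stochastic flow is familiar from supersymmetric Fokker–Planck theory and stochastic geometry [11]. Our passage from an exact formula to an inequality is modeled on the one leading from the Helffer–Sjöstrand representation to the Brascamp–Lieb inequality [12]. Those results involve the Hessian of the logarithm of the distribution, whereas ours involve only the Jacobian of the drift. A different Green–Kubo formula, based on the divergence, is known for deterministic flows [13]. To our knowledge, Eq. (2) and the formulas for the dissipation behind it are new for nonlinear drifts.

### A. Outline of the work

In Sec. II we derive a Green–Kubo formula, a gauge-free counterpart of Eq. (1), and an inequality containing both upper bounds. Section III adds a lower bound and shows that Eq. (2) is optimal. Section IV treats weak noise, Sec. V multiplicative fluctuations, and Sec. VI a many-body system. The analytic estimates are proved in the appendices.

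## II. Dissipation and geometry of the vorticity

### A. Stationary currents

We consider a system in $\mathbb R^d$, $d\ge2$, with Langevin equation and generator

$$
dX_t=F(X_t)\,dt+\sqrt{2T}\,dW_t,\qquad L=F\cdot\nabla+T\Delta . \tag{3}
$$

Any constant positive-definite diffusion matrix reduces to this form by a linear change of variables. Repeated indices are summed. We denote the Jacobian by $A_{ij}=\partial_jF_i$ and the stiffness matrix by $K=-(A+A^{\mathsf T})/2$.

We call a field *tame* if it is smooth and it and each of its derivatives grow at most polynomially. Throughout, $F$ is tame and

$$
K(x)\ge-\Lambda,\qquad x\cdot SF(x)\le C-c|x|^2, \tag{4}
$$

for some positive constants $\Lambda,C,c$ and some positive-definite matrix $S$. The second condition is what we mean by confinement. Below, $C$ denotes constants that may change from line to line.

There is then a unique stationary density $P$. It is bounded by a Gaussian, and $\ln P$ is tame (Appendix A). Stationary averages $\langle\cdot\rangle$ of tame fields can therefore be integrated by parts freely. The current velocity and the entropy production are

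$$
v=F-T\nabla\ln P,\qquad \dot S_{\rm tot}=\frac{\langle|v|^2\rangle}{T}. \tag{5}
$$

Every tame vector field $\alpha$ defines a current $\int\alpha\circ dX$, with mean rate

$$
j[\alpha]=\langle v\cdot\alpha\rangle=\langle F\cdot\alpha+T\,\nabla\cdot\alpha\rangle . \tag{6}
$$

Stationarity means that $\langle L\phi\rangle=0$ for tame $\phi$. Since $F-v$ is a gradient,

$$
j[\nabla\phi]=0,\qquad T\dot S_{\rm tot}=j[F]. \tag{7}
$$

Equation (1) follows from this orthogonality, with $\dot S_{\rm ex}=\langle|v-f|^2\rangle/T$.

### B. Vorticity and the contraction of areas

A two-form is a field of antisymmetric matrices, with scalar product $\beta\cdot\beta'=\sum_{i<j}\beta_{ij}\beta'_{ij}$. The curl of $\alpha$ is $(d\alpha)_{ij}=\partial_i\alpha_j-\partial_j\alpha_i$, and the vorticity is $w=dF=A^{\mathsf T}-A$. Every curl is *closed*, meaning that $\partial_k\beta_{ij}+\partial_i\beta_{jk}+\partial_j\beta_{ki}=0$.

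The Poincaré lemma recovers a field from its curl up to a gradient:

$$
\alpha=\nabla\phi+H\,d\alpha,\qquad (H\beta)_j(x)=\int_0^1 s\,x_i\,\beta_{ij}(sx)\,ds, \tag{8}
$$

where $\phi(x)=\int_0^1x\cdot\alpha(sx)\,ds$ is tame. Hence $j[\alpha]=j[H\,d\alpha]$.

The stiffness acts on two-forms through the symmetric operator

$$
\mathcal K\beta=K\beta+\beta K . \tag{9}
$$

If $k_1\le\dots\le k_d$ are the eigenvalues of $K$, those of $\mathcal K$ are $k_i+k_j$ with $i<j$. The smallest is $\kappa=k_1+k_2$. We also write $k=\operatorname{tr}K=-\nabla\cdot F$. In the plane, two-forms are scalars and $\mathcal K=\kappa=k$.

Let $M_t=\partial X_t/\partial X_0$ be the tangent map at fixed noise, so that $\dot M_t=A(X_t)M_t$. An area element is an antisymmetric matrix $\gamma$. It evolves into $\gamma_t=M_t\gamma M_t^{\mathsf T}$, with $\partial_t|\gamma_t|^2=-2\gamma_t\cdot\mathcal K\gamma_t$. The antisymmetric part of $A$ drops out because $\gamma\cdot(w\gamma-\gamma w)=0$. The largest factor by which areas grow therefore obeys

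$$
m_t\equiv\max_{|\gamma|=1}|M_t\gamma M_t^{\mathsf T}|\le\exp\Big(-\int_0^t\kappa(X_s)\,ds\Big). \tag{10}
$$

Let $\mathbb E_x$ denote the noise average with $X_0=x$. We say that areas contract

$$
\begin{aligned}
&\text{uniformly, if } \kappa(x)\ge\kappa_0>0 \text{ for all } x;\\
&\text{on average, if } \sup\nolimits_x\mathbb E_x\,m_t\le Ce^{-\lambda t}\text{ for some }\lambda>0 .
\end{aligned} \tag{11}
$$

The first condition implies the second, and both allow $k_1<0$.

A tame two-form is transported by the dynamics into

$$
\beta_t(x)=\mathbb E_x\big[M_t^{\mathsf T}\beta(X_t)M_t\big]. \tag{12}
$$

Appendix B shows that $\beta_t$ is tame, is closed if $\beta$ is, and solves

$$
\partial_t\beta_t=\mathcal L\beta_t,\qquad \mathcal L\beta=L\beta+A^{\mathsf T}\beta+\beta A . \tag{13}
$$

Expanding $L|\beta|^2$, and dropping the antisymmetric part of $A$ as before, gives

$$
2\,\beta\cdot\mathcal L\beta=L|\beta|^2-2T|\nabla\beta|^2-2\,\beta\cdot\mathcal K\beta . \tag{14}
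$$

### C. A Green–Kubo formula far from equilibrium

The operator that appears in Eq. (6) also acts on two-forms:

$$
h\alpha=(F_i+T\partial_i)\alpha_i,\qquad (h\beta)_j=(F_i+T\partial_i)\beta_{ij}. \tag{15}
$$

Applying it twice, we find

$$
hh\beta=F_jF_i\beta_{ij}+T^2\partial_j\partial_i\beta_{ij}+T(F_j\partial_i+F_i\partial_j)\beta_{ij}+T(\partial_jF_i)\beta_{ij}.
$$

Antisymmetry removes all terms but the last. Since $j[\alpha]=\langle h\alpha\rangle$,

$$
hh\beta=-T\,w\cdot\beta,\qquad j[h\beta]=-T\langle w\cdot\beta\rangle . \tag{16}
$$

If $\beta$ is closed, then $\partial_k\beta_{ij}-\partial_j\beta_{ik}=\partial_i\beta_{kj}$, and the curl of $h\beta$ is

$$
(dh\beta)_{kj}=L\beta_{kj}+(\partial_kF_i)\beta_{ij}+\beta_{ki}\,\partial_jF_i=(\mathcal L\beta)_{kj}. \tag{17}
$$

Now take $\beta=d\alpha$ and $u_\tau=\int_0^\tau\beta_t\,dt$, which is closed. Equations (13) and (17) give $d(\alpha+hu_\tau)=\beta_\tau$. By Eq. (8), $j[\alpha+hu_\tau]=j[H\beta_\tau]$. Using Eq. (16),

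$$
j[\alpha]=T\int_0^\tau\langle w\cdot\beta_t\rangle\,dt+j[H\beta_\tau]. \tag{18}
$$

This identity holds at every $\tau$, with no assumption of contraction.

Suppose that areas contract on average. The map $\beta\mapsto M_t^{\mathsf T}\beta M_t$ is the adjoint of the one in Eq. (10), so $|\beta_t(x)|\le\mathbb E_x[m_t|\beta(X_t)|]$. Since $m_t\le e^{2\Lambda t}$,

$$
\mathbb E_x\,m_t^p\le Ce^{[2\Lambda(p-1)-\lambda]t},
$$

which decays when $p>1$ is close enough to $1$. Hölder's inequality and the moment bounds of Appendix A then give

$$
|\beta_t(x)|\le C(1+|x|)^ne^{-\lambda't} \tag{19}
$$

for some $n$ and some $\lambda'>0$. The last term of Eq. (18) thus vanishes as $\tau\to\infty$, and the integral converges absolutely. Appendix C shows that in the plane both conclusions hold without any contraction. In either case,

$$
j[\alpha]=T\int_0^\infty\langle w\cdot(d\alpha)_t\rangle\,dt . \tag{20}
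$$

The choice $\alpha=F$ gives our **first main result**. *If $d=2$, or if areas contract on average, then*

$$
\boxed{\;\dot S_{\rm tot}=\int_0^\infty\big\langle\, w(X_0)\cdot M_t^{\mathsf T}w(X_t)M_t\,\big\rangle\,dt\;} \tag{21}
$$

*where the average is over stationary trajectories.*

The integrand correlates the work needed to go around a small loop with the work needed to go around its image at time $t$. No expansion in the driving has been made, and in the plane the formula includes limit-cycle oscillators.

### D. A balance that needs no reference potential

From here to the end of Sec. II, areas contract uniformly. Then

$$
\mathcal E[u]=T\langle|\nabla u|^2\rangle+\langle u\cdot\mathcal Ku\rangle
$$

is a squared norm. Averaging Eq. (14) shows that $\mathcal E[u]=-\langle u\cdot\mathcal Lu\rangle$ for tame $u$.

For any tame two-form $\beta$, closed or not, set again $u_\tau=\int_0^\tau\beta_t\,dt$. Since $\mathcal Lu_\tau=\beta_\tau-\beta$,

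$$
\mathcal E[u_\tau-u_s]=\big\langle(u_\tau-u_s)\cdot(\beta_s-\beta_\tau)\big\rangle .
$$

By Eq. (19), this vanishes as $s,\tau\to\infty$. Hence $u_\tau$ converges in this norm to $R\beta\equiv\int_0^\infty\beta_t\,dt$. Taking $s=0$ and $\tau\to\infty$,

$$
\mathcal E[R\beta]=\langle\beta\cdot R\beta\rangle . \tag{22}
$$

With $u=Rw$, Eqs. (21) and (22) say that $\dot S_{\rm tot}=\langle w\cdot u\rangle=\mathcal E[u]$. We can therefore write $\dot S_{\rm tot}=2\langle w\cdot u\rangle-\mathcal E[u]$ and complete the square. This gives our **second main result**. *If areas contract uniformly, then*

$$
\boxed{\;\dot S_{\rm tot}=\dot S_{\rm vort}-\dot S_{\rm res}\;} \tag{23}
$$

*with non-negative vortical and residual parts*

$$
\dot S_{\rm vort}=\langle w\cdot\mathcal K^{-1}w\rangle,\qquad
\dot S_{\rm res}=T\langle|\nabla u|^2\rangle+\big\langle|\mathcal K^{1/2}u-\mathcal K^{-1/2}w|^2\big\rangle . \tag{24}
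$$

*In particular, with components taken in the local eigenbasis of $K$,*

$$
\dot S_{\rm tot}\le\Big\langle\sum_{i<j}\frac{w_{ij}^2}{k_i+k_j}\Big\rangle\le\sup_x\frac{|w|^2}{\kappa}. \tag{25}
$$

Equation (23) has the structure of Eq. (1), but none of its terms refers to a potential. Each coordinate plane contributes to $\dot S_{\rm vort}$ its squared vorticity times the lifetime of its area elements.

### E. A bound on every current

Consider the Hilbert space of two-forms with scalar product $(\beta,\beta')=\langle\beta\cdot\mathcal K^{-1}\beta'\rangle$ and norm $\|\cdot\|$. Tame forms are dense in it. For $Z=\mathcal KR$, Eq. (22) implies

$$
\|Z\beta\|^2\le(\beta,Z\beta),
$$

which is equivalent to $\|2Z-1\|\le1$. Thus $Z$ extends to a bounded operator, and its adjoint $Z^*$ obeys the same inequality. It follows that $\|Z^*w\|^2\le(w,Zw)=\dot S_{\rm tot}$. Equation (20) reads $j[\alpha]=T(Z^*w,d\alpha)$, so

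$$
j[\alpha]^2\le T^2\,\dot S_{\rm tot}\,\langle d\alpha\cdot\mathcal K^{-1}d\alpha\rangle . \tag{26}
$$

Now let $f$ be any tame field and split $T\dot S_{\rm tot}=j[f]+j[F-f]$. The Cauchy–Schwarz inequality gives $j[f]^2\le T\dot S_{\rm tot}\langle|f|^2\rangle$, and Eq. (26) controls the other term. We obtain our **third main result**. *If areas contract uniformly, then for every tame $f$,*

$$
\boxed{\;\sqrt{\dot S_{\rm tot}}\le\sqrt{\frac{\langle|f|^2\rangle}{T}}+\sqrt{\big\langle(w-df)\cdot\mathcal K^{-1}(w-df)\big\rangle}\;} \tag{27}
$$

The housekeeping bounds of Refs. [5,6], in every gauge, are the cases $df=w$. Equation (25) is the case $f=0$. Neither case is always the better one: for instance, Eq. (1) is saturated when $P\propto e^{-U/T}$. The infimum of Eq. (27) over $f$ is at least as tight as both.

## III. Geometric characterization of the accessible dissipation

### A. Lower bound and optimality

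An elementary lower bound holds without contraction. Integration by parts and Eq. (7) give the known relations [14]

$$
\langle k\rangle=T\langle|\nabla\ln P|^2\rangle>0,\qquad\langle|F|^2\rangle=T\big(\dot S_{\rm tot}+\langle k\rangle\big). \tag{28}
$$

For any orthogonal matrix $O$, we have $\operatorname{tr}(O\langle A\rangle)=-\langle OF\cdot\nabla\ln P\rangle$. We apply the Cauchy–Schwarz inequality, insert Eq. (28) and maximize over $O$. The result is

$$
\dot S_{\rm tot}\ge\frac{\|\langle A\rangle\|_1^2}{\langle k\rangle}-\langle k\rangle , \tag{29}
$$

where $\|\cdot\|_1$ is the sum of the singular values.

In the plane, the maximum of $\operatorname{tr}(O\langle A\rangle)$ over rotations is $(\langle k\rangle^2+\langle w\rangle^2)^{1/2}$. When areas contract uniformly, the dissipation is therefore enclosed from both sides:

$$
\frac{\langle w\rangle^2}{\langle k\rangle}\le\dot S_{\rm tot}\le\Big\langle\frac{w^2}{k}\Big\rangle . \tag{30}
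$$

The gap equals $\langle k\,(w/k-\langle w\rangle/\langle k\rangle)^2\rangle$. It closes exactly when $w/k$ is constant. This happens for all linear drifts, and for the nonlinear drifts $F=-\nabla U+\theta(-\partial_2U,\partial_1U)$ with constant $\theta$.

Planar linear systems thus dissipate exactly $w^2/k$. Adding independent stiff coordinates changes neither $|w|$, $\kappa$ nor the dissipation. Hence, *at any temperature and in any dimension, the dissipations of systems with $|w|\le w_0$ and $\kappa\ge\kappa_0>0$ fill exactly the interval $[0,w_0^2/\kappa_0]$.*

For these systems, the accessible wedge $0\le\dot S_{\rm ex}\le\dot S_{\rm hk}$ of Ref. [5] shrinks to a strip along its diagonal, $\dot S_{\rm hk}-\dot S_{\rm ex}\le w_0^2/\kappa_0$. Table I collects the hypotheses.

| Condition, in addition to Eq. (4) | Results |
|---|---|
| None | Finite-time identity (18), lower bound (29) |
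| $d=2$, or contraction on average | Green–Kubo formulas (20), (21) |
| Uniform contraction | Balance (23), bounds (25)–(27) |

*Table I. Each row also inherits the results of the rows above it.*

### B. Example: the Brownian gyrator

Let $U=(x_1^2+x_2^2)/2+\eta x_1x_2$ with $|\eta|<1$, and couple $x_i$ to a bath at temperature $T_i$. Dividing $x_i$ by $\sqrt{T_i}$ gives Eq. (3) with $T=1$, $k=2$ and $w=\eta(T_2-T_1)/\sqrt{T_1T_2}$. Both sides of Eq. (30) equal

$$
\dot S_{\rm tot}=\frac{\eta^2(T_1-T_2)^2}{2T_1T_2}. \tag{31}
$$

This known value is recovered without computing a single moment. By comparison, the housekeeping term of Ref. [5] equals $2\eta^2/(1-\eta^2)$ at $T_1=T_2$, where there is no dissipation.

## IV. Dissipation at weak noise

### A. Weak-noise limit

Fix a drift that contracts areas uniformly. The moments of $P$ are bounded uniformly for $T\le1$, so every sequence $T\to0$ has a subsequence along which $P$ converges weakly to a probability measure $\mu$. Equations (25) and (28) give $\langle|F|^2\rangle=O(T)$. Hence $\mu$ is carried by the fixed points of $F$.

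By the first condition in Eq. (4), the mean square distance between the noisy and noiseless trajectories is at most $2dTt\,e^{2\Lambda t}$. At fixed $t$, the field $w_t$ of Eq. (12) therefore converges locally uniformly to its noiseless value, with a polynomial bound that is uniform in $T$. At a fixed point, that value is $e^{tA^{\mathsf T}}we^{tA}$.

By Eq. (10), the integrand of Eq. (21) is bounded by $e^{-\kappa_0t}\langle|w|^2\rangle$. Dominated convergence gives, along the subsequence,

$$
\lim_{T\to0}\dot S_{\rm tot}=\int w\cdot u_0\;d\mu,\qquad A^{\mathsf T}u_0+u_0A=-w, \tag{32}
$$

where $u_0(x)$ is the unique antisymmetric solution. In the plane, $w\cdot u_0=w^2/k$.

At a linearly stable point, this is the value given by the linear-noise approximation [8]. Equation (32) also holds when $A$ has a zero eigenvalue. It thus covers static bifurcations and lines of fixed points, where the linearized process has no stationary state.

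### B. Example: a bistable potential in a rotational flow

Following Ref. [5], take $U=ax_1^4-bx_1^2+x_2^2$ and $f=\gamma(-x_2,x_1)$, with $a,b>0$. Then $w=2\gamma$ and $k=12ax_1^2+2(1-b)$. Equation (21) holds for all parameters, and areas contract uniformly for $b<1$.

The relation $\langle L|x|^2\rangle=0$ and Jensen's inequality give $4a\langle x_1^2\rangle^2-2b\langle x_1^2\rangle\le2T$. For $b<1$, Eq. (30) then yields

$$
\frac{4\gamma^2}{2+b+3\sqrt{b^2+8aT}}\le\dot S_{\rm tot}\le\frac{2\gamma^2}{1-b}. \tag{33}
$$

The lower bound remains valid for $b\ge1$.

Keep $b<1$. For $\gamma^2\ge4b$ the origin is the only fixed point, and Eq. (32) shows that the upper bound is reached as $T\to0$. This includes the pitchfork bifurcation at $\gamma^2=4b$.

For $\gamma^2<4b$ there are two stable points, with $x_1^2=(4b-\gamma^2)/(8a)$ and $x_2=\gamma x_1/2$. The saddle between them has no weight in the limit [15]. Therefore

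$$
\dot S_{\rm tot},\ \dot S_{\rm vort}\to\frac{8\gamma^2}{4+8b-3\gamma^2},\qquad
\dot S_{\rm hk}\simeq\frac{\gamma^2(4+\gamma^2)(4b-\gamma^2)}{32\,aT}. \tag{34}
$$

The vortical bound becomes exact while the housekeeping bound diverges. The variance bound of Ref. [6] diverges in the same way, since $\langle f\rangle=0$ by symmetry.

### C. Example: the onset of oscillations

For $F=(\epsilon-|x|^2)x+\Omega(-x_2,x_1)$, we have $w=2\Omega$ and $k=4|x|^2-2\epsilon$. Areas contract uniformly precisely below the Hopf bifurcation, $\epsilon<0$. There $\dot S_{\rm tot}\le2\Omega^2/|\epsilon|$, with equality in the limit $T\to0$.

At $\epsilon=0$, the density is $P\propto e^{-|x|^4/4T}$ and

$$
\dot S_{\rm tot}=\frac{\Omega^2\langle|x|^2\rangle}{T}=\frac{2\Omega^2}{\sqrt{\pi T}}, \tag{35}
$$

in line with earlier studies of this transition [16]. The lower bound in Eq. (30) is $\pi/4$ times this value. Losing contraction at a single point can therefore be enough to rule out any upper bound that is uniform in $T$.

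## V. Multiplicative fluctuations

### A. Curvature as an additional stiffness

Let the diffusion matrix $D(x)$ be uniformly positive definite, and bounded together with all its derivatives. Following Graham [17], we use the metric $g=TD^{-1}$, where the constant $T$ sets the noise scale. The generator is $L=F\cdot\nabla+T\Delta_g$, with covariant drift

$$
F^i=F^i_{\rm It\hat o}-\sqrt{\det D}\;\partial_j\Big(\frac{D^{ij}}{\sqrt{\det D}}\Big). \tag{36}
$$

Derivatives are now covariant, and indices are lowered with $g$. We assume that $F$ is tame and satisfies Eq. (4), with $K$ built from $A_{ij}=\nabla_jF_i$. Equations (5)–(7) hold with $\ln P$ replaced by $\ln Q$, where $Q=P/\sqrt{\det g}$.

The derivation of Sec. II changes in only one place:

- Equation (8) does not involve the metric.
- Equation (16) holds with $\partial_i\to\nabla_i$, because $\nabla^j\nabla^i\beta_{ij}=0$ for every two-form.
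- The operator $\mathcal L=dh+hd$ is the Lie derivative along $F$ minus $T$ times the Hodge Laplacian. It still equals $dh$ on closed forms. By the Weitzenböck formula, it satisfies Eq. (14) with a modified stiffness.

In an orthonormal frame, this stiffness is

$$
(\mathcal K\beta)_{ij}=(K\beta+\beta K)_{ij}+T\big(R_{ik}\beta_{kj}+\beta_{ik}R_{kj}-R_{ijkl}\beta_{kl}\big), \tag{37}
$$

where $R_{ik}$ is the Ricci tensor and $R_{1212}$ is a sectional curvature.

We define $\beta_t$ as the solution of $\partial_t\beta_t=\mathcal L\beta_t$. Appendix B constructs it and proves the decay (19) when $\mathcal K$ is uniformly positive. Sections II C–E use nothing else. Hence, *if the operator (37) satisfies $\mathcal K\ge\kappa_0>0$, then Eqs. (20), (23), (24), (26) and (27) hold for multiplicative noise in any dimension.* Equation (2) holds with $\kappa$ the smallest eigenvalue of $\mathcal K$.

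In two dimensions, the curvature terms cancel and $\mathcal K=k=-\nabla_iF^i$. Integration by parts gives $\langle w\rangle=-\langle\nabla\ln Q\times v\rangle$ and $\langle k\rangle=T\langle|\nabla\ln Q|^2\rangle$. By the Cauchy–Schwarz inequality, both sides of Eq. (30) therefore survive on a curved plane.

### B. Example: a hot spot in a harmonic trap

Take the Itô drift $-ax$ in the plane and $D=\Theta(x)\mathbb 1$, with a smooth positive temperature profile $\Theta$ that is constant outside a bounded region. The correction in Eq. (36) vanishes. In polar coordinates, $w=-a\,\partial_\varphi\ln\Theta$ and $k=a(2-r\,\partial_r\ln\Theta)$. If $r\,\partial_r\ln\Theta<2$ everywhere, the entropy production of the overdamped dynamics obeys

$$
\dot S_{\rm tot}\le a\,\sup_x\frac{(\partial_\varphi\ln\Theta)^2}{2-r\,\partial_r\ln\Theta}. \tag{38}
$$

The angular gradient drives the current, while the radial gradient sets the rate of contraction.

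## VI. Many-body systems: symmetry breaking at bounded dissipation

Consider $N\ge2$ units with non-reciprocal couplings, $F_i=-x_i+B_{ij}\tanh x_j$. The Jacobian is $A=-\mathbb 1+B\Phi$, where $\Phi$ is diagonal with entries in $(0,1]$.

Let $s_1\ge s_2$ be the two largest singular values of $B$. Ky Fan's inequality gives $\kappa\ge2-s_1-s_2$. Moreover, $|w|^2\le2\sum_{ij}B_{ij}^2$. Whenever $s_1+s_2<2$, Eq. (25) yields

$$
\dot S_{\rm tot}\le\frac{2\sum_{ij}B_{ij}^2}{2-s_1-s_2}. \tag{39}
$$

For couplings of order $1/N$, with $s_1+s_2$ bounded away from $2$, the dissipation of the whole network is bounded uniformly in $N$ and $T$.

This regime includes ordered states. Take $B=G\,e\,n^{\mathsf T}$ with $0<G<2$, $e=(1,\dots,1)/\sqrt N$ and $|n|=1$. Then $|w|\le G$, so

$$
\dot S_{\rm tot}\le\frac{G^2}{2-G}. \tag{40}
$$

Let $q=e\cdot n$. When $Gq>1$, the network has two stable states $\pm y(1,\dots,1)$, where $y=Gq\tanh y>0$. With the natural choice $U=|x|^2/2$, the housekeeping term grows as $Ny^2/T$ when $T\to0$. Equation (40) shows that the excess term cancels all of it except a part of order one.

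## VII. Conclusions and perspectives

### A. Summary

We have expressed the stationary entropy production as an integrated correlation of the vorticity. For systems that contract areas uniformly, this gives a balance with no reference potential and an optimal upper bound that can be read off the Jacobian of the drift. Such a system can become multistable while its dissipation stays bounded at weak noise. At bounded vorticity, the dissipation can diverge only if uniform contraction is lost, as it is at a Hopf bifurcation.

### B. Towards expanding and topological currents

For $d\ge3$ without contraction, we have proved only Eqs. (18) and (29). Whether Eq. (21) has a general counterpart for chaotic flows remains open. State spaces with holes also carry currents with no vorticity [4], which would add a topological term. Inertial dynamics and jump processes are not covered here.

## Appendix A: Regularity of the stationary state

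Appendices A and B apply both to Eq. (3) and to the setting of Sec. V.

Let $V_n=(1+x\cdot Sx)^n$. Equation (4) gives $LV_n\le C_n-c_nV_n$ with $c_n>0$. Hence the process does not explode, and

$$
\mathbb E_xV_n(X_t)\le V_n(x)+C_n/c_n
$$

at all times. For Eq. (3), the constants are uniform in $T\le1$. The same differential inequality holds for $e^{\delta x\cdot Sx}$ with small $\delta>0$. By Khasminskii's criterion [18] and ellipticity, there is a unique stationary density. It is smooth and positive, and $\langle e^{\delta x\cdot Sx}\rangle<\infty$.

Fix an order $p$ and consider the stationary Fokker–Planck equation on a ball $B$ centered at $x$, with radius $\ell=(1+|x|)^{-n}$. For $n$ large enough, rescaling $B$ to unit size makes the coefficients bounded in $C^{p+1}$, uniformly in $x$. The Harnack and interior Schauder inequalities [19] give

$$
P(x)\le C\ell^{-d}\int_BP,\qquad|\nabla^pP(x)|\le C\ell^{-p}P(x).
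$$

The first estimate gives a Gaussian upper bound on $P$. The second shows that $\ln P$ is tame.

## Appendix B: Transport of two-forms

On forms of any degree, let $h$ be the contraction of $F_i+T\nabla_i$ with the first index, and let $\mathcal L=dh+hd$. This operator commutes with $d$, and for two-forms in flat space it is the operator of Eq. (13). In each degree it obeys Eq. (14), with a matrix $\mathcal K$ that is bounded below. Indeed, on $p$-forms the eigenvalues of the drift part are sums of $p$ eigenvalues of $K$, and the curvature part is bounded.

*Existence and decay.* Let $\beta$ be tame with $|\beta|^2\le CV_n$, and let $\kappa_0$, of either sign, be a lower bound on $\mathcal K$. On a large ball, solve $\partial_t\beta_t=\mathcal L\beta_t$ with zero boundary values, starting from $\beta$ smoothly cut off near the boundary. This is a linear parabolic system with scalar principal part, so it has a smooth solution [20].

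Equation (14) gives $(\partial_t-L)(e^{2\kappa_0t}|\beta_t|^2)\le0$, whereas $(\partial_t-L)(V_n+C_nt)\ge0$. By the maximum principle,

$$
|\beta_t(x)|^2\le Ce^{-2\kappa_0t}\big(V_n(x)+C_nt\big), \tag{B1}
$$

independently of the ball. Interior estimates on cylinders rescaled as in Appendix A, including those that touch $t=0$, bound all derivatives polynomially. As the ball grows, a subsequence converges to a solution on $\mathbb R^d$. This solution obeys Eq. (B1) and is tame, locally uniformly in $t$. For $\kappa_0>0$, Eq. (B1) implies Eq. (19).

*Uniqueness and closedness.* For any such tame solution, averaging Eq. (14) gives $\partial_t\langle|\beta_t|^2\rangle\le-2\kappa_0\langle|\beta_t|^2\rangle$. A solution that starts from zero therefore stays zero. Since $d\beta_t$ solves the equation for three-forms, $\beta_t$ is closed whenever $\beta$ is.

*Representation.* For Eq. (3), Itô's formula shows that $s\mapsto M_s^{\mathsf T}\beta_{t-s}(X_s)M_s$ has no drift. It is a martingale because $\|M_s\|\le e^{\Lambda s}$ and $X_s$ has bounded moments. Equating its means at $s=0$ and $s=t$ gives Eq. (12).

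## Appendix C: Planar systems without contraction

In the plane, $\beta_t(x)=\mathbb E_x[\det M_t\;\beta(X_t)]$ and $\mathcal L\beta=T\Delta\beta+\nabla\cdot(F\beta)$. The adjoint of $\mathcal L$ with respect to $dx$ is $L^-=T\Delta-F\cdot\nabla$. We first construct a weight $\rho>0$ with $L^-\rho\le-\lambda\rho$.

The function $r=(1+x\cdot Sx)^{1/2}$ has bounded gradient and $\Delta r>0$. By Eq. (4), there is an $r_0$ such that $-F\cdot\nabla r\ge1$ for $r\ge r_0$. On the compact set $r\le r_0$, there are constants $\delta,C_0>0$ with

$$
T\Delta r\ge2\delta,\qquad|F\cdot\nabla r|\le\delta+C_0|\nabla r|^2 .
$$

Choose a smooth convex function $\theta(r)$ with $\theta'>0$, such that $T\theta''=C_0\theta'$ for $r\le r_0$ and $\theta'$ is constant for large $r$. Then

$$
L^-\theta=\theta'\,(T\Delta r-F\cdot\nabla r)+T\theta''|\nabla r|^2\ge\theta'(1)\min(\delta,1)>0 .
$$

Since $\nabla\theta$ is bounded, for small $\varepsilon>0$ the weight $\rho=e^{-\varepsilon\theta}$ satisfies

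$$
L^-\rho=\big(\varepsilon^2T|\nabla\theta|^2-\varepsilon L^-\theta\big)\rho\le-\lambda\rho
$$

with some $\lambda>0$. For large $r$, it is a decaying exponential of $r$.

Let $z\ge|\beta|$ be a polynomial. Because $\det M_t>0$, its transport satisfies $z_t\ge|\beta_t|$. Integration by parts gives $\partial_t\int\rho z_t\le-\lambda\int\rho z_t$, so

$$
\int\rho\,|\beta_t|\,dx\le Ce^{-\lambda t}. \tag{C1}
$$

The Gaussian bound on $P$ implies $P|w|\le C\rho$. The integrand of Eq. (18) therefore decays exponentially. For the last term of that equation, we pass to polar coordinates in Eq. (8) and exchange the radial integrals:

$$
|j[H\beta_\tau]|\le\int dy\;|\beta_\tau(y)|\int_{|y|}^\infty\big(P|v|\big)\big(sy/|y|\big)\,ds .
$$

The inner integral has a Gaussian bound in $|y|$, so it is at most $C\rho(y)$. By Eq. (C1), this term vanishes as $\tau\to\infty$. This proves Eqs. (20) and (21) for every tame planar drift satisfying Eq. (4).

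## References

[1] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[2] T. Hatano and S.-i. Sasa, Phys. Rev. Lett. **86**, 3463 (2001); C. Maes and K. Netočný, J. Stat. Phys. **154**, 188 (2014).

[3] A. Dechant, S.-i. Sasa and S. Ito, arXiv:2202.04331.

[4] K. Tojo, R. Nagase, S. Ae, T. Sagawa and S. Sugimoto, arXiv:2612.34223.

[5] M. Sireci, L. Peliti and D. M. Busiello, *Excess dissipation shapes symmetry breaking in non-equilibrium currents*, arXiv:2507.05882.

[6] A. Dechant, *Upper bounds on entropy production in diffusive dynamics*, arXiv:2310.17929.

[7] Y.-J. Yang and H. Qian, arXiv:2004.08677; J. O'Byrne, arXiv:2108.13535; J. O'Byrne and M. E. Cates, arXiv:2402.04217.

[8] K. Tomita and H. Tomita, Prog. Theor. Phys. **51**, 1731 (1974); C. Kwon, P. Ao and D. J. Thouless, Proc. Natl. Acad. Sci. USA **102**, 13029 (2005); C. Godrèche and J.-M. Luck, arXiv:1807.00694.

[9] R. Nagase, S. Sugimoto, A. Takatsu and T. Sagawa, arXiv:2612.41948.

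[10] R. A. Smith, Proc. R. Soc. Edinburgh A **104**, 235 (1986); J. S. Muldowney, Rocky Mountain J. Math. **20**, 857 (1990).

[11] E. Witten, J. Differential Geom. **17**, 661 (1982); K. D. Elworthy and S. Rosenberg, Geom. Funct. Anal. **6**, 51 (1996); S. Tănase-Nicola and J. Kurchan, J. Stat. Phys. **116**, 1201 (2004); M. J. Catanzaro, V. Y. Chernyak and J. R. Klein, arXiv:1609.00336.

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[13] G. Falkovich and A. Fouxon, arXiv:nlin/0312033.

[14] M. Baiesi and G. Falasco, Phys. Rev. E **92**, 042162 (2015).

[15] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer), Ch. 6.

[16] B. Andrae, J. Cremer, T. Reichenbach and E. Frey, arXiv:1005.0865; T. Rao, T. Xiao and Z. Hou, arXiv:1104.3022.

[17] R. Graham, Z. Phys. B **26**, 397 (1977).

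[18] R. Khasminskii, *Stochastic Stability of Differential Equations* (Springer), Chs. 3–4.

[19] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer), Chs. 6 and 8.

[20] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS), Ch. VII.
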